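\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}

\title{Reduction of Toeplitz operators without Szeg\H{o} kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus act on a compact prequantized K\"ahler manifold in a
holomorphic and Hamiltonian way. Charles proved that the unitary part of the
Guillemin--Sternberg isomorphism carries Toeplitz operators to Toeplitz
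operators of the symplectic quotient, to all orders in the semi-classical
parameter, even when the quotient is an orbifold. We give a short proof
which involves no asymptotics of Szeg\H{o} or Bergman kernels. The Toeplitz
calculus it requires is derived from one commutation relation and
integration by parts. Manifolds, orbifolds and the harmonic oscillator are
covered by the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact K\"ahler manifold with a prequantization bundle $L$ and
a holomorphic Hamiltonian action of a torus $\T^d$, with moment map $\mu$.
For a regular value $\la$, the reduced space
$$ M_r=\mu^{-1}(\la)/\T^d $$
is a K\"ahler orbifold. When $\la$ satisfies a Bohr--Sommerfeld condition,
one can quantize before or after reducing. This gives a joint eigenspace
$\Hs_{\la,k}$ in the space of holomorphic sections of $L^k$, and a space
$\Hs_{r,k}$ of holomorphic sections over $M_r$. Guillemin and Sternberg
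\cite{GS} showed that restriction to $\mu^{-1}(\la)$ is an isomorphism
$V_k:\Hs_{\la,k}\to\Hs_{r,k}$. To compare observables, one replaces it by
the unitary map
$$ U_k=V_k(V_k^*V_k)^{-1/2}, $$
extended by zero on the orthogonal complement of $\Hs_{\la,k}$.

\begin{theo}[Charles \cite{Ch}]\label{intro}
If $(T_k)$ is a Toeplitz operator of $M$, then $(U_kT_kU_k^*)$ is a Toeplitz
operator of $M_r$. Its principal symbol is the torus average of the
principal symbol of $(T_k)$, restricted to $\mu^{-1}(\la)$. Every Toeplitz
operator of $M_r$ arises in this way.
\end{theo}

We give a new proof of this result in its complete form, Theorem \ref{main}
below. That form includes the isomorphism of algebras, the formula for the
full symbol and the harmonic oscillator on $\C^n$
\cite[Theorems 1.2, 2.2, 4.4 and 4.25]{Ch}. The other results of \cite{Ch},
on Fourier integral operators and on the spectral density, are not treated.

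The proof in \cite{Ch} has two parts. Integration along the complexified
orbits shows that $W_k^*T_kW_k$ is a Toeplitz operator, where
$W_k=V_k^{-1}$. Then one has to multiply on both sides by
$(W_k^*W_k)^{-1/2}$, which requires the Toeplitz calculus of $M_r$. The
second part is the deep one. For manifolds, the calculus
\cite{BG,BMS,Sch,Ch0} comes from the parametrix of Boutet de Monvel and
Sj\"ostrand for the Szeg\H{o} projector \cite{BS}. For orbifolds, Charles
first describes the kernel of the projector onto $\Hs_{r,k}$ in orbifold
charts, by stationary phase with a complex phase. Related results of
Paoletti \cite{Pa} also use the Szeg\H{o} parametrix. The later proof by Ma
and Zhang \cite{MZ}, which applies to more general groups and manifolds,
uses the off-diagonal expansion of the invariant Bergman kernel. Kernel
expansions likewise underlie the orbifold calculus of Ma and Marinescu
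\cite{MM} and the recent extension \cite{ILMM} to non-compact manifolds.

Here no kernel appears. Let $D$ be the antiholomorphic covariant derivative
and $\Delta=D^*D$. Then
$$ D\Delta=(\Delta+k+R)D, $$
where $R$ is a curvature term independent of $k$. From this we obtain a
family of bounded operators, containing the defect
$\Op_k(fg)-\Op_k(f)\Op_k(g)$ of the Toeplitz quantization, with the
following property: each member is $k^{-1}$ times the sum of a Toeplitz
operator and of finitely many members of the family. This is
\eqref{recursion}. Substituting it into itself gives the whole expansion of
a product, together with the remainder estimates. Orbifold points play no
role in the argument.

The first part of the proof is shortened as well. Rad\'o's theorem shows
directly that $V_k$ is onto, whereas \cite{GS,Ch} first produce a nonzero
invariant section from the Szeg\H{o} kernel. An exponential bound on a
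Jacobian replaces the cut-offs and the pointwise estimates of eigensections
of \cite{Ch}, and it is equally valid on $\C^n$.

Several ideas are borrowed. The decay of invariant sections along imaginary
orbits is due to Guillemin and Sternberg; see also \cite{Sj} for the
extension of invariant sections. The integration map and the factorization
$U_k=(W_k^*W_k)^{-1/2}W_k^*$ are those of \cite{Ch}. Hall and Kirwin
\cite{HK} integrated over whole orbits, for free actions, and obtained
leading-order statements. The closest antecedents of Section
\ref{orbifolds} are the work of Hawkins \cite{Ha1,Ha2}, who estimates
products of Toeplitz operators through the spectral gap of a Dirac operator,
and that of Adachi, Ishiki, Kanno and Matsumoto \cite{AIKM,AIK}. The latter
expand the inverse of the square of this operator by means of commutation
relations and compute the first three coefficients of the product, on
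Riemann surfaces and on K\"ahler manifolds. What we add to their method is
the closed recursion \eqref{recursion}, which handles all orders and all
remainders in one induction.

Besides the construction of the K\"ahler quotient, we use four classical
facts: Borel's lemma, Rad\'o's theorem, Laplace's method for a real phase,
and the solvability of the $\bar\partial$-Laplace equation for each fixed
$k$. No lemma of \cite{Ch} is used.

Section \ref{statements} gives the precise statements. Section \ref{GSiso}
deals with $V_k$. Section \ref{reduction} deduces the main theorem from the
Toeplitz calculus, which is established in Section \ref{orbifolds}
independently of Sections \ref{GSiso} and \ref{reduction}.

\section{Statement of the results}\label{statements}

\subsection{Toeplitz operators}\label{toep}

Let $(X,\om)$ be a compact K\"ahler orbifold in which the points with
trivial isotropy are dense. Let $L^\ka$ be a Hermitian holomorphic line
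orbi-bundle with curvature $-i\ka\om$. Throughout, $k$ tends to infinity
through the multiples of the positive integer $\ka$. We write
$(\cdot,\cdot)$ for pointwise scalar products, linear in the first variable,
and $\langle\cdot,\cdot\rangle$ for their integrals against the Liouville
measure $\delta_X$. Estimates of operators refer to the uniform norm.

Let $\Pi_k$ be the orthogonal projector onto the space $\Hs_k$ of
holomorphic sections of $L^k$. For a bounded function $f$, set
$$ \Op_k(f):\Hs_k\to\Hs_k,\qquad s\mapsto \Pi_k(fs). $$
Then $\|\Op_k(f)\|\le\sup|f|$ and $\Op_k(f)^*=\Op_k(\bar f)$. A sequence
$(T_k)$ is a \emph{Toeplitz operator} with (contravariant) \emph{symbol}
$\sum\hbar^lf_l\in\Ci(X)[[\hbar]]$ and principal symbol $f_0$ if, for every
$N$,
$$ T_k=\sum_{l<N}k^{-l}\Op_k(f_l)+O(k^{-N}). $$
Let $S(X)$ be the space of sequences $f(\cdot,k)$ of smooth functions with
an asymptotic expansion $\sum k^{-l}f_l$ in the $\Ci$ topology. By Borel's
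lemma every formal series is such an expansion. So the Toeplitz operators
are exactly the sequences $\Op_k(f(\cdot,k))+O(k^{-\infty})$ with
$f\in S(X)$, as in \cite{Ch}.

\begin{theo}\label{calculus}
\begin{enumerate}
\item[(i)] A Toeplitz operator has only one symbol. This symbol vanishes if
and only if the operator is $O(k^{-\infty})$.
\item[(ii)] The Toeplitz operators form a $*$-algebra. The induced product
of symbols is $f*g=\sum\hbar^lC_l(f,g)$, where the $C_l$ are bidifferential
operators and
$$ C_0(f,g)=fg,\qquad C_1(f,g)=-\sum_a(Z_af)(\bar Z_ag) $$
for any unitary frame $(Z_a)$ of $T^{1,0}X$.
\item[(iii)] Let $(B_k)$ be a Toeplitz operator with symbol $e$, such that
$e_0>0$ and each $B_k$ is positive definite. Then $(B_k^{-1/2})$ is a
Toeplitz operator. Its symbol, denoted by $e^{-1/2}$, is the unique series
$q$ with $q_0>0$ and $q*q*e=1$.
\end{enumerate}
\end{theo}

In particular $*$ is a star-product, with
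$C_1(f,g)-C_1(g,f)=i\{f,g\}$ for the appropriate sign convention on the
Poisson bracket. The statement is known \cite{Ch,MM}; it is proved in
Section \ref{orbifolds}.

\subsection{Symplectic and quantum reduction}\label{setup}

Let $(M,\om,J)$ be a compact connected K\"ahler manifold with a
prequantization bundle $L$ of curvature $-i\om$. Let $\T^d$ act effectively
and holomorphically by $x\mapsto l_\theta x$. For $\xi$ in the Lie algebra
$\tg$, let $\xi^\#$ be the associated vector field and
$\mu_\xi$ the corresponding component of the moment map, so that
$\om(\xi^\#,\cdot)+d\mu_\xi=0$. The Kostant--Souriau operators are
$$ \mathrm{M}_\xi=\mu_\xi+\tfrac1{ik}\nabla_{\xi^\#}. $$

Fix a regular value $\la\in\mu(M)$ and write $\la_\xi=\la(\xi)$. The
Bohr--Sommerfeld condition is that, for $k=\ka$ and hence for all its
multiples, the operators $ik(\mathrm M_\xi-\la_\xi)$ generate a lift of the
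torus action to $L^k$. The joint eigenspace
$\Hs_{\la,k}=\bigcap_\xi\ker(\mathrm M_\xi-\la_\xi)\subset\Hs_k$ is then the
space of invariant holomorphic sections. Denote its orthogonal projector by
$\Pi_{\la,k}$.

We recall the construction of the quotient \cite{GS}. The action on
$P=\mu^{-1}(\la)$ is locally free. The quotient $p:P\to M_r=P/\T^d$ is a
compact K\"ahler orbifold, with prequantization orbi-bundle
$L^k_r=(L^k|_P)/\T^d$. The actions on $M$ and $L^k$ extend holomorphically
to the complex torus $\T^d_\C$, the generator of $i\xi$ on $M$ being
$J\xi^\#$. The complex structures of $M_r$ and $L_r^k$ are those of the
quotients by $\T^d_\C$ over the open set $P_\C=\T^d_\C\cdot P$. Thus the
space $\Hs_{r,k}$ of holomorphic sections of $L^k_r$ is identified with the
space of invariant holomorphic sections of $L^k$ over $P_\C$. Define
$V_k:\Hs_{\la,k}\to\Hs_{r,k}$ by
$$ p^*(V_ks)=(2\pi/k)^{d/4}\,s|_P . $$

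Only finitely many $\theta\ne0$ have a fixed point in $P$. None of them
fixes an open subset of $P$, for it would then fix an open subset of $P_\C$,
and hence all of $M$. So the action is free on a dense open subset of $P$ of
full measure, and Section \ref{toep} applies to $X=M_r$. We write $\Op_{r,k}$
for its quantization, $*$ for its star-product and $\mathcal T_r$ for its
algebra of Toeplitz operators.

A \emph{$\la$-Toeplitz operator} with multiplier $f\in S(M)$ is a sequence
of endomorphisms of $\Hs_{\la,k}$ of the form
$$ \Op_{\la,k}(f(\cdot,k))+O(k^{-\infty}),\qquad\text{where }
\Op_{\la,k}(f)s=\Pi_{\la,k}(fs). $$
These are the compressions to $\Hs_{\la,k}$ of the Toeplitz operators of
$M$. Denote their space by $\mathcal T_\la$. We write $f^{\av}$ for the
average of $f$ over the torus, and identify invariant functions on $P$ with
functions on $M_r$.

\begin{rem}[harmonic oscillator]\label{osc}
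We also allow $M=\C^n$, with $\om=i\sum dz_j\wedge d\bar z_j$ and the circle
action generated by $\mu=\sum\mathfrak p_j|z_j|^2$, where the
$\mathfrak p_j$ are relatively prime positive integers. Here $\la=\ka=1$,
$\Hs_k$ is the Bargmann space with weight $e^{-k|z|^2}$, and $\Hs_{\la,k}$
consists of the polynomials of weighted degree $k$. The level set $P$ is
compact and $M_r$ is a weighted projective space. In this case $S(M)$
denotes the sequences of smooth functions satisfying a bound
$|f(z,k)|\le C(1+|z|)^N$ independent of $k$, and having an asymptotic
expansion in the $\Ci$ topology near $P$.
\end{rem}

\subsection{Reduction of the operators}

Proposition \ref{integration} will define, by Laplace's method, a
$\C[[\hbar]]$-linear map
$$ F:\Ci(M)[[\hbar]]\to\Ci(M_r)[[\hbar]]. $$
Put $e=F(1)$.

\begin{theo}\label{main}
Let $M$ be as in Section \ref{setup} or Remark \ref{osc}. Then $V_k$ is
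bijective, and its unitary part $U_k$ has the following properties.
\begin{enumerate}
\item[(i)] If $(T_k)\in\mathcal T_\la$ has multiplier
$f(\cdot,k)\sim\sum k^{-l}f_l$, then $(U_kT_kU_k^*)$ is a Toeplitz operator
of $M_r$ with symbol
\begin{equation}\label{symbol}
e^{-1/2}*F\bigl(\textstyle\sum\hbar^lf_l\bigr)*e^{-1/2}.
\end{equation}
Its principal symbol is $f_0^{\av}|_P$.
\item[(ii)] $\mathcal T_\la$ is a $*$-algebra, and
$(T_k)\mapsto(U_kT_kU_k^*)$ is an isomorphism of $*$-algebras from
$\mathcal T_\la$ onto $\mathcal T_r$.
\item[(iii)] If $M$ is compact and a Toeplitz operator of $M$ commutes with
the $\mathrm M_\xi$, then its symbol is invariant. So the principal symbol
of the reduced operator is $f_0|_P$.
\end{enumerate}
\end{theo}

\section{The Guillemin--Sternberg isomorphism}\label{GSiso}

Fix a Euclidean norm on $\tg$. For $t\in\tg$ and $y\in P$, set
$$ \Phi(t,y)=l_{it}y,\qquad
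\ph(t,y)=2\int_0^1\bigl(\la_t-\mu_t(l_{i\tau t}y)\bigr)\,d\tau . $$
The function $\ph$ is smooth and torus invariant. The next lemma goes back
to \cite{GS}.

\begin{lemma}\label{weight}
The map $\Phi$ is a diffeomorphism from $\tg\times P$ onto $P_\C$. For some
$c>0$,
\begin{equation}\label{growth}
\ph(t,y)=|t^\#(y)|^2+O(|t|^3)\ \text{ near }t=0,\qquad
\ph(t,y)\ge c\min(|t|^2,|t|).
\end{equation}
If $s,s'$ are invariant holomorphic sections of $L^k$ over $P_\C$, then
\begin{equation}\label{decay}
(s,s')(l_{it}y)=e^{-k\ph(t,y)}(s,s')(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\neq0$. We have $(J\xi^\#)\mu_\xi=-\om(\xi^\#,J\xi^\#)=-|\xi^\#|^2$,
and $\xi^\#$ has no zero on $P$. Hence
$$ \tfrac{d}{d\tau}\ph(\tau\xi,y)=2\bigl(\la_\xi-\mu_\xi(l_{i\tau\xi}y)\bigr) $$
is a non-decreasing function of $\tau$, which vanishes at $\tau=0$ with
derivative $2|\xi^\#(y)|^2>0$. It follows that $l_{i\xi}y\notin P$, so
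$\Phi$ is injective. The vectors $J\xi^\#$ span a complement of $TP$, so
$\Phi$ is a local diffeomorphism along $t=0$. It is one everywhere because
$\Phi(t+t',y)=l_{it}\Phi(t',y)$. The same computation gives the Taylor
expansion of $\ph$ and shows that $\ph$ is convex along rays. Since $P$ is
compact, \eqref{growth} follows.

An invariant section satisfies $\nabla_{\xi^\#}s=ik(\la_\xi-\mu_\xi)s$. If it
is holomorphic, then
$\nabla_{J\xi^\#}s=i\nabla_{\xi^\#}s=-k(\la_\xi-\mu_\xi)s$. Integrating the
resulting equation for $(s,s')$ along $\tau\mapsto l_{i\tau t}y$ gives
\eqref{decay}.
\end{proof}

Rad\'o's theorem \cite[\S15.1]{Ru} says that a continuous function on an
open subset of $\C^n$ is holomorphic as soon as it is holomorphic outside
its zero set.

\begin{prop}\label{bijective}
The map $V_k$ is bijective, and the sections in $\Hs_{\la,k}$ vanish outside
$P_\C$.
\end{prop}

\begin{proof}
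Let $s$ be an invariant holomorphic section over $P_\C$. If $l_{it_j}y_j$
converges to a point outside $P_\C$, then $|t_j|\to\infty$, so
$|s|(l_{it_j}y_j)\to0$ by \eqref{growth} and \eqref{decay}. The extension of
$s$ by zero is therefore continuous. By Rad\'o's theorem it is holomorphic
on $M$. It is invariant, so it belongs to $\Hs_{\la,k}$ (on $\C^n$, a
weighted homogeneous entire function is a polynomial). Since $M$ is
connected, $s$ has no other holomorphic extension. Both assertions follow.
\end{proof}

From now on, $W_k=V_k^{-1}$.

\section{Reduction of Toeplitz operators}\label{reduction}

\subsection{The integration map}

Let $\delta_P$ be the invariant density on $P$ such that
$p_*\delta_P=\delta_{M_r}$. Write
$\Phi^*\delta_M=\rho(t,y)\,|dt|\,\delta_P$, where $\rho$ is smooth, positive
and invariant. For $f\in S(M)$, define a function on $M_r$ by
$$ I_k(f)(y)=\Bigl(\frac k{2\pi}\Bigr)^{d/2}\int_{\tg}
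e^{-k\ph(t,y)}f^{\av}(l_{it}y,k)\,\rho(t,y)\,|dt|,\qquad y\in P. $$

\begin{prop}\label{integration}
For large $k$ this integral converges, and
\begin{equation}\label{exact}
W_k^*\Op_{\la,k}(f(\cdot,k))W_k=\Op_{r,k}(I_k(f)).
\end{equation}
There are linear maps $F_l:\Ci(M)\to\Ci(M_r)$ such that $I_k(f)$ has the
uniform asymptotic expansion $\sum_{l,m}k^{-l-m}F_l(f_m)$. Moreover
$e_0=F_0(1)$ is positive and $F_0(h)=e_0\,h^{\av}|_P$.
\end{prop}

\begin{proof}
The divergence of $Jt^\#$ is bounded by $C|t|$, either because $M$ is
compact or because this field is linear. So the Jacobian of $l_{it}$ is at
most $e^{C|t|}$. Since $\rho(t,y)/\rho(0,y)$ is this Jacobian at $y$, we get
$\rho(t,y)\le Ce^{C|t|}$. Also $|f^{\av}(l_{it}y,k)|\le Ce^{C|t|}$: on
$\C^n$ this follows from $|l_{it}y|\le Ce^{C|t|}$. By \eqref{growth}, for
any $\epsilon>0$ there is $c_\epsilon>0$ such that the integrand is bounded
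by $Ce^{(C-kc_\epsilon)|t|}$ on $|t|\ge\epsilon$. Thus the integral
converges for large $k$, and this region contributes $O(k^{-\infty})$
uniformly in $y$.

Take $\epsilon$ so small that the expansion of $f$ holds on
$|t|\le\epsilon$. There $\ph(\cdot,y)$ has a unique zero, a non-degenerate
minimum at $t=0$. Laplace's method \cite[Theorem 7.7.5]{Ho} gives, for smooth
$a$, an expansion
$$ \Bigl(\frac k{2\pi}\Bigr)^{d/2}\int_{|t|\le\epsilon}e^{-k\ph(t,y)}a(t,y)\,|dt|
\sim\sum_lk^{-l}(A_la)(0,y), $$
uniform in $y$. The $A_l$ are differential operators in $t$ whose
coefficients are smooth in $y$, and $A_0=\det(\partial_t^2\ph)^{-1/2}$. We
set $F_l(h)=A_l\bigl(\rho\,\Phi^*h^{\av}\bigr)|_{t=0}$. This is a smooth
invariant function on $P$, and the assertions about the expansion follow.

Finally let $u,u'\in\Hs_{r,k}$. By Proposition \ref{bijective} and
\eqref{decay}, the function $(W_ku,W_ku')$ vanishes outside $P_\C$, and its
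value at $l_{it}y$ is $(k/2\pi)^{d/2}e^{-k\ph(t,y)}(u,u')(p(y))$. It is
invariant, so we may replace $f$ by $f^{\av}$ when integrating against it.
Fubini's theorem gives $\langle fW_ku,W_ku'\rangle=\langle I_k(f)u,u'\rangle$,
which is \eqref{exact}.
\end{proof}

We put $F=\sum\hbar^lF_l$. A cut-off near $P$ changes $I_k(f)$ by
$O(k^{-\infty})$, so on invariant series this is the map $F$ of \cite{Ch}.
By Proposition \ref{integration}, the operator \eqref{exact} is a Toeplitz
operator of $M_r$ with symbol $F(\sum\hbar^lf_l)$.

\subsection{Proof of Theorem \ref{main}}

Taking $f=1$, we see that $B_k=W_k^*W_k$ is a positive definite Toeplitz
operator with symbol $e$, and $e_0>0$. Since $V_kV_k^*=B_k^{-1}$ and
$B_kV_k=W_k^*$,
$$ U_k=(V_kV_k^*)^{-1/2}V_k=B_k^{1/2}V_k=B_k^{-1/2}W_k^*. $$
Conjugation by $U_k$ preserves the $O(k^{-\infty})$ remainders, so
\eqref{exact} gives
$$ U_kT_kU_k^*=B_k^{-1/2}\,\Op_{r,k}(I_k(f))\,B_k^{-1/2}+O(k^{-\infty}). $$
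By Theorem \ref{calculus}, this is a Toeplitz operator with symbol
\eqref{symbol}. The leading term is $F_0(f_0)/e_0=f_0^{\av}|_P$. This proves
(i).

Let $(S_k)\in\mathcal T_r$. The expression \eqref{symbol} is
$\C[[\hbar]]$-linear in $\sum\hbar^lf_l$. Its leading part
$h\mapsto h^{\av}|_P$ maps the functions supported in a fixed compact
neighborhood of $P$ onto $\Ci(M_r)$. So we can choose $f_0,f_1,\dots$
successively, with such supports, to make \eqref{symbol} equal to the symbol
of $(S_k)$. If $f\in S(M)$ is a Borel sum of this series, then
$$ U_k^*S_kU_k=\Op_{\la,k}(f(\cdot,k))+O(k^{-\infty}). $$
Thus unitary conjugation maps $\mathcal T_\la$ bijectively onto the
$*$-algebra $\mathcal T_r$, which proves (ii).

An operator commuting with the $\mathrm M_\xi$ commutes with the action of
$\T^d$ on $\Hs_k$. This action conjugates $\Op_k(h)$ into the operators
$\Op_k(h\circ l_\theta)$. So (iii) follows from Theorem \ref{calculus}(i)
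applied to $X=M$. \qed

\section{Toeplitz operators on orbifolds}\label{orbifolds}

We now prove Theorem \ref{calculus}, with the notation of Section
\ref{toep}. Local computations are made in orbifold charts, and integration
by parts is justified by a partition of unity.

\subsection{A commutation relation}

Let $E_m=(T^{*0,1}X)^{\otimes m}$, with the Levi-Civita connection. Let
$$ D:\Ci(X,E_m\otimes L^k)\to\Ci(X,E_{m+1}\otimes L^k) $$
be the $(0,1)$ part of the covariant derivative, without antisymmetrization.
We use the same letter on untwisted tensors, so that
\begin{equation}\label{leibniz}
D(v\otimes s)=(Dv)\otimes s\qquad\text{for }v\in\Ci(X,E_m),\ s\in\Hs_k.
\end{equation}
Denote by $\nabla_a,\nabla_{\bar a}$ the components of iterated covariant
derivatives in a unitary frame $(Z_a)$. Then
$\Delta=D^*D=-\sum_a\nabla_a\nabla_{\bar a}$ is non-negative.

For $m=0$, $\Delta$ is the elliptic operator $\bar\partial^*\bar\partial$,
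with kernel $\Hs_k$. By the Hodge decomposition on compact orbifolds
\cite{Ba}, \cite[\S5.4]{MMb}, for each smooth section $w$ of $L^k$ there is
a unique smooth section $Gw$ orthogonal to $\Hs_k$ such that
$$ \Delta Gw=w-\Pi_kw. $$
This is used for fixed $k$ only. All uniform estimates come from the next
lemma.

\begin{lemma}\label{commutation}
For $1\le j\le m$, there are bundle maps $R_{m,j}:E_j\to E_m$, independent
of $k$, such that for every smooth section $w$ of $L^k$,
\begin{equation}\label{ladder}
(\Delta+mk)D^mGw+\sum_{j=1}^mR_{m,j}D^jGw=D^mw.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be a section of $E_m\otimes L^k$, with $m\ge0$. The curvatures
of $E_m$ and $L^k$ have type $(1,1)$, so
$\nabla_{\bar a}\nabla_{\bar b}\beta=\nabla_{\bar b}\nabla_{\bar a}\beta$.
Therefore
$$ (D\Delta\beta-\Delta D\beta)_{\bar b}
=\sum_a\bigl(\nabla_a\nabla_{\bar b}-\nabla_{\bar b}\nabla_a\bigr)
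\nabla_{\bar a}\beta . $$
The commutator is the curvature of $E_{m+1}\otimes L^k$ on $(Z_a,\bar Z_b)$,
applied to $D\beta$. The factor $L^k$ contributes
$-ik\om(Z_a,\bar Z_b)=k\delta_{ab}$. Hence
$$ D\Delta=(\Delta+k+R_m)D, $$
where $R_m$ is an endomorphism of $E_{m+1}$ independent of $k$. By induction
on $m$ and the Leibniz rule, on sections of $L^k$ we have
$$ D^m\Delta=(\Delta+mk)D^m+\sum_{j=1}^mR_{m,j}D^j. $$
Apply this to $Gw$ and use $D\Pi_kw=0$.
\end{proof}

Take the scalar product of \eqref{ladder} with $D^mGw$. Since $\Delta\ge0$,
$$ mk\,\|D^mGw\|\le\|D^mw\|+C_m\sum_{j=1}^m\|D^jGw\|. $$
For large $k$, the term $j=m$ is absorbed by the left side. Induction on $m$
gives, with new constants,
\begin{equation}\label{apriori}
\|D^mGw\|\le C_mk^{-1}\sum_{j=1}^m\|D^jw\|\qquad(m\ge1,\ k\ge k_m).
\end{equation}
The case $m=1$ contains the Kodaira--H\"ormander estimate:
\begin{equation}\label{hormander}
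\|w-\Pi_kw\|^2=\langle\Delta Gw,w\rangle=\langle DGw,Dw\rangle
\le C_1k^{-1}\|Dw\|^2 .
\end{equation}

\subsection{The symbol}

We prove (i) with the usual peak sections \cite{Ti}. Let $x$ have trivial
isotropy. Choose coordinates centered at $x$ and a holomorphic frame
$\sigma$ of $L^\ka$ such that $|\sigma|^2=\exp(-\ka|z|^2+O(|z|^3))$. Let
$\chi$ be a cut-off function with small support, equal to $1$ near $x$, and
let $w_k=\chi\sigma^{k/\ka}/\|\chi\sigma^{k/\ka}\|$. The measures
$|w_k|^2\delta_X$ converge to the Dirac mass at $x$. The norm $\|Dw_k\|$ is
exponentially small, since $|\sigma|<1$ on the support of $d\chi$. By
\eqref{hormander}, $\|w_k-\Pi_kw_k\|\to0$. So for every $f\in\Ci(X)$,
$$ \langle\Op_k(f)\Pi_kw_k,\Pi_kw_k\rangle\to f(x). $$
Such points $x$ are dense, so $\|\Op_k(f)\|\to0$ implies $f=0$. Applying
this to the first nonzero coefficient of a symbol, we see that an operator
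which is $O(k^{-\infty})$ has only the zero symbol. This proves (i).

\subsection{The product}

Fix $g\in\Ci(X)$. For $m\ge1$ and $v\in\Ci(X,E_m)$, define an endomorphism
$S_m(v)$ of $\Hs_k$ by
$$ \langle S_m(v)s,s'\rangle=\langle D^mG(gs),\,v\otimes s'\rangle,
\qquad s,s'\in\Hs_k. $$
By \eqref{leibniz}, $D^j(gs)=(D^jg)\otimes s$. So \eqref{apriori} gives
$S_m(v)=O(k^{-1})$ for fixed $m$ and $v$. For $f\in\Ci(X)$,
$$ \langle f(1-\Pi_k)(gs),s'\rangle=\langle\Delta G(gs),\bar fs'\rangle
=\langle DG(gs),D\bar f\otimes s'\rangle, $$
that is,
\begin{equation}\label{defect}
\Op_k(f)\Op_k(g)=\Op_k(fg)-S_1(D\bar f).
\end{equation}

Now take $w=gs$ in \eqref{ladder} and pair with $v\otimes s'$. By
\eqref{leibniz},
$$ \langle\Delta D^mGw,v\otimes s'\rangle
=\langle D^{m+1}Gw,Dv\otimes s'\rangle. $$
We obtain the exact identity
\begin{equation}\label{recursion}
S_m(v)=\frac1{mk}\Bigl(\Op_k\bigl((D^mg,v)\bigr)-S_{m+1}(Dv)
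-\sum_{j=1}^mS_j(R_{m,j}^*v)\Bigr).
\end{equation}
The tensors $Dv$ and $R_{m,j}^*v$ do not depend on $k$.

Consider the following assertion: for all $m$ and $v$,
$$ S_m(v)=\sum_{1\le l<N}k^{-l}\Op_k\bigl(c_{m,l}(g,v)\bigr)+O(k^{-N}), $$
where the $c_{m,l}$ are bidifferential operators in $g$ and $\bar v$. It is
true for $N=1$. If it is true for $N$, inserting it in the right side of
\eqref{recursion} proves it for $N+1$, with $c_{m,1}(g,v)=(D^mg,v)/m$ and
$$ c_{m,l+1}(g,v)=-\frac1m\Bigl(c_{m+1,l}(g,Dv)
+\sum_{j=1}^mc_{j,l}(g,R_{m,j}^*v)\Bigr). $$
By \eqref{defect}, $\Op_k(f)\Op_k(g)$ is thus a Toeplitz operator, with
$C_0(f,g)=fg$ and $C_l(f,g)=-c_{1,l}(g,D\bar f)$ for $l\ge1$. In particular
$C_1(f,g)=-(Dg,D\bar f)=-\sum_a(Z_af)(\bar Z_ag)$. Products of general
Toeplitz operators are obtained by multiplying truncated expansions, and
stability under adjoints is clear. This proves (ii).

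\subsection{The inverse square root}

Let $B_k$ be as in (iii), and put $q_0=e_0^{-1/2}$. Suppose that real
functions $q_0,\dots,q_{N-1}$ have been chosen so that
$Q=\sum_{l<N}k^{-l}\Op_k(q_l)$ satisfies $QB_kQ=1+O(k^{-N})$. By (ii) this
holds for $N=1$. By (i) and (ii),
$$ QB_kQ=1+k^{-N}\Op_k(h)+O(k^{-N-1}), $$
and $h$ is real because the left side is self-adjoint. Adding
$k^{-N}\Op_k(q_N)$ to $Q$ replaces $h$ by $h+2q_N/q_0$. So
$q_N=-q_0h/2$ continues the induction.

Let $q(\cdot,k)$ be a real Borel sum of $\sum k^{-l}q_l$ and
$Q_k=\Op_k(q(\cdot,k))$. Then $Q_k$ is bounded, positive definite for large
$k$, and $Q_kB_kQ_k=1+O(k^{-\infty})$. Hence
$$ B_k^{-1}=Q_k(Q_kB_kQ_k)^{-1}Q_k=Q_k^2+O(k^{-\infty}). $$
Positive matrices satisfy $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$, by
monotonicity of the square root. So $B_k^{-1/2}=Q_k+O(k^{-\infty})$ is a
Toeplitz operator. Its symbol satisfies $q*q*e=1$, and this equation
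determines $q$ order by order once $q_0>0$ is imposed. This proves (iii),
and completes the proofs of Theorems \ref{calculus} and \ref{main}. \qed

\end{document}
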